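\documentclass[reqno,10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Gr}{\mathscr{G}}
\newcommand{\veps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}

\title[Critical Rossby numbers on the $\beta$-plane]{Critical Rossby numbers for the global attractor of the 2D Navier--Stokes equations on the $\beta$-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fast rotation reduces the global attractor of the Navier--Stokes equations on the periodic $\beta$-plane to a point. This article determines how small the Rossby number $\veps$ must be for this to happen, in terms of the Grashof number $\Gr$. For square integrable forces without zonal mean, the threshold is $\veps=\Gr^{-3/2}$. For arbitrary forces measured in $H^{-1}$, it is $\veps=\Gr^{-3}$. Both thresholds are sharp up to a logarithm, and polynomial lower bounds on the dimension hold above them. For arbitrary square integrable forces, the critical exponent is shown to lie between $5/3$ and $2$. In particular, the attractor is a point throughout the regime in which Farhat, Kumar and Martinez estimated its dimension.
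\end{abstract}

\maketitle

\section{Introduction}

We study the long-time behavior of a steadily forced viscous fluid whose Coriolis parameter grows linearly with the latitude $y$. In dimensionless form, the velocity satisfies
\begin{equation}\label{eq:NSE}
 \partial_tu+(u\cdot\nabla)u+\frac1\veps\, y\,u^\perp+\nabla \mathrm{p}=\Delta u+F,\qquad \nabla\cdot u=0,
\end{equation}
on the periodic box $\Omega=[0,2\pi]\times[-\pi,\pi]$, under the usual parity condition recalled in Section~\ref{sec:prelim}. Here $\veps>0$ is the \emph{Rossby number}. The force $F$ is independent of time, divergence-free and of zero mean, and $\|F\|_{L^2}$ is the \emph{Grashof number}. We denote the global attractor by $\Acal^\veps$. Throughout, $\Gr\geq1$ is an upper bound for the size of the force, and $\Lambda=1+\log\Gr$. The letters $c,C$ and the symbol $\lesssim$ refer to positive absolute constants.

Because the Coriolis force is skew-symmetric, two classical estimates hold for every $\veps$:
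\begin{equation}\label{est:classical}
 \dim_H\Acal^\veps\lesssim\Gr^{2/3}\Lambda^{1/3}\ \text{ if }\|F\|_{L^2}\leq\Gr,\qquad
 \dim_H\Acal^\veps\lesssim\Gr\ \text{ if }\|F\|_{H^{-1}}\leq\Gr .
\end{equation}
See \cite{CFT,Tem}. Without rotation, the powers of $\Gr$ are optimal \cite{Liu,KISZ}. With rotation, M.~Al-Jaboori and D.~Wirosoetisno \cite{AJW} proved that $\Acal^\veps$ is a point when $F$ is regular and $\veps$ is small; see also \cite{MW} for determining modes. A.~Farhat, A.~Kumar and V.~R.~Martinez \cite{FKM} made this quantitative, and estimated the dimension for larger $\veps$.

\begin{Prop}[\cite{AJW,FKM}]\label{prop:old}
For a sufficiently regular force of fixed shape and size $\Gr$, and with constants depending on the shape, $\Acal^\veps$ is a point if $\veps\lesssim\Gr^{-9/2}\Lambda^{-1/2}$. If $\veps\lesssim\Gr^{-5/2}$, then
\[
 \dim_H\Acal^\veps\lesssim\max\{\veps^{1/3}\Gr^{3/2}\Lambda^{1/2},\ \veps^4\Gr^{11}\Lambda^2\}.
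\]
\end{Prop}

They left open whether these bounds are sharp. The underlying problem is to locate the Rossby number at which the dynamics becomes trivial, and this is the problem we address.

Let $\overline F=(\overline F^1(y),0)$ be the average of $F$ in $x$. It drives the laminar jet $U_0$, the zero-mean solution of $-U_0''=\overline F^1$. We set $\mathscr U=\|U_0\|_{L^\infty}$, so that $\mathscr U\lesssim\|F\|_{L^2}$.

\begin{Thm}\label{thm:collapse}
There is a constant $C$ such that $\Acal^\veps$ is a single steady state, which attracts all solutions exponentially, in each of the following cases:
\begin{enumerate}
\item[(i)] $\|F\|_{L^2}\leq\Gr$ and $\veps^{-1}\geq C\big(\Gr^{3/2}\Lambda^{3/4}+\mathscr U\,\Gr\Lambda^{1/2}\big)$;
\item[(ii)] $\|F\|_{H^{-1}}\leq\Gr$ and $\veps^{-1}\geq C\,\Gr^3\Lambda^{3/2}$.
\end{enumerate}
\end{Thm}

For the converse, let $d(\Gr,\veps)$ be the supremum of $\dim_H\Acal^\veps$ over all forces with $\|F\|_{L^2}\leq\Gr$. Let $d_0(\Gr,\veps)$ be the supremum over those which also satisfy $\overline F=0$, and $d_{-1}(\Gr,\veps)$ the supremum over all forces with $\|F\|_{H^{-1}}\leq\Gr$.

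\begin{Thm}\label{thm:lower}
There are constants $c,C$ such that, for $\Gr\geq C$,
\begin{align}
 d_0(\Gr,\veps)&\geq c\min\{\Gr^{2/3},\veps^{4/3}\Gr^2\} &&\text{if }\ \veps\geq C\Gr^{-3/2},\label{est:low0}\\
 d_{-1}(\Gr,\veps)&\geq c\min\{\Gr,\veps^{2/3}\Gr^2\} &&\text{if }\ \veps\geq C\Gr^{-3},\label{est:low1}\\
 d(\Gr,\veps)&\geq c\,\veps^{1/2}\Gr^{5/6} &&\text{if }\ C\Gr^{-5/3}\leq\veps\leq\Gr^{-1}.\label{est:low2}
\end{align}
\end{Thm}

Define the \emph{critical exponent} $\gamma$ as the infimum of those $a$ for which $d(\Gr,\veps)=0$ whenever $\Gr$ is large and $\veps\leq\Gr^{-a}$. Define $\gamma_0$ and $\gamma_{-1}$ from $d_0$ and $d_{-1}$ in the same way. The two theorems together give the following.

\begin{Cor}\label{cor:exponents}
One has $\gamma_0=\frac32$, $\ \gamma_{-1}=3$, and $\frac53\leq\gamma\leq2$.
\end{Cor}

We make three comments. First, by Theorem~\ref{thm:collapse}(i), every square integrable force has a one-point attractor once $\veps\leq c\Gr^{-2}\Lambda^{-1/2}$. For large $\Gr$ this covers the whole regime of Proposition~\ref{prop:old}, so the dimension estimated there is in fact zero. Second, rotation cannot improve the first power in \eqref{est:classical} while $\veps\geq\Gr^{-1}$, nor the second while $\veps\geq\Gr^{-3/2}$. Third, the exponent $3/2$ remains valid, and sharp, for the forces with $\mathscr U\lesssim\Gr^{1/2}$. It fails for general forces by \eqref{est:low2}: a fast jet can delay the collapse by a power of $\Gr$.

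The proofs in \cite{AJW,FKM} average the Rossby waves by integrating by parts in time. We use instead a nonlinear Lyapunov functional modeled on Arnold's energy--Casimir method \cite{Arn}, in the finite-amplitude form of McIntyre and Shepherd \cite{MS}. A quadratic energy--enstrophy functional was used for Kolmogorov flow on the $\beta$-plane by Tsang and Young \cite{TY}. Arnold's construction requires the stream function to be a function of the potential vorticity, which is false for a general forced flow. We therefore carry out the construction separately on each meridian. The resulting defect is controlled, for disturbances of any amplitude, by a maximal function of the \emph{meridional} velocity of the steady state. This is the component that rotation makes small.

For \eqref{est:low0} and \eqref{est:low1}, we adapt the multi-vortex idea of Kostianko, Ilyin, Stone and Zelik \cite{KISZ}, using vortices too small to feel the rotation. For \eqref{est:low2}, we let a jet hold a short Rossby wave at rest, so that a steady force excites it resonantly. The wave then destabilizes the jet. Such resonances are familiar in geophysics \cite{CDV,LFL}. The instability is a version of the long-wave instability of Meshalkin and Sinai \cite{MeS}, studied for Rossby waves in \cite{Gill,MY}. For a recent rigorous analysis of long waves on zonal flows, see \cite{CDWW}.

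We do not determine the exact value of $\gamma$, nor whether the logarithms in Theorem~\ref{thm:collapse} are needed. We also do not claim that the lower bounds give the exact order of the dimension for all $\veps$.

Section~\ref{sec:prelim} fixes the notation. Theorem~\ref{thm:collapse} is proved in Section~\ref{sec:collapse} and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. Two technical lemmas are proved in Appendices~\ref{app:A} and~\ref{app:B}.

\section{Mathematical Preliminaries}\label{sec:prelim}

We write $\beta=1/\veps$, $\|g\|=\|g\|_{L^2}$ and $\|g\|_{-1}=\|(-\Delta)^{-1/2}g\|$; the last is our $H^{-1}$ norm. The average of $g$ in $x$ is $\overline g$, and $\widetilde g=g-\overline g$.

\subsection{Vorticity formulation}
The velocity has zero mean, so $u=\nabla^\perp\psi=(-\psi_y,\psi_x)$. As in \cite{AJW,FKM}, the stream functions of $u$ and $F$ are taken to be odd in $y$. This parity plays no role in Section~\ref{sec:collapse}, and the examples of Section~\ref{sec:lower} respect it. Put $\om=\Delta\psi$, $f=\nabla^\perp\cdot F$ and $J(a,b)=\nabla^\perp a\cdot\nabla b$. Then \eqref{eq:NSE} becomes
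\begin{equation}\label{eq:vort}
 \partial_t\om+J(\psi,\om)+\beta\psi_x=\Delta\om+f .
\end{equation}
Equivalently, $\partial_tu+\Pi\Div(u\otimes u)+\beta Lu=\Delta u+F$, where $\Pi$ is the Leray projector and $L=\partial_x\Delta^{-1}$ is skew-adjoint. For $F\in H^{-1}$, the standard theory \cite{Tem} provides a semigroup on velocities in $L^2$ and a global attractor. Note that $\|F\|=\|f\|_{-1}$.

Let $\psi_*$ be a steady state. For another solution we write $\ph=\psi-\psi_*$, $w=\nabla^\perp\ph$ and $\theta=\Delta\ph$, so that
\begin{equation}\label{eq:pert}
 \partial_t\theta+u\cdot\nabla\theta+w\cdot\nabla(\beta y+\om_*)=\Delta\theta,\qquad u=u_*+w .
\end{equation}

We will also use a scaling property. If $\psi$ solves \eqref{eq:vort} on the torus of side $2\pi K$, with parameter $b$ and force $F$, then $\psi(Kx,Ky,K^2t)$ solves it on $\Omega$, with parameter $K^3b$ and force $K^3F(Kx,Ky)$.

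\subsection{Unstable eigenvalues}
Every smooth $\psi_*$, odd in $y$, is a steady state for the force that \eqref{eq:vort} assigns to it. Its unstable manifold lies in the attractor \cite{BV,Hen}. Hence $\dim_H\Acal^\veps$ is at least the number of eigenvalues with positive real part of the linearization at $\psi_*$. These are counted with algebraic multiplicity, on perturbations that are odd in $y$.

To find such eigenvalues we use the operator form of Rouch\'e's theorem. A \emph{characteristic value} of an analytic family $T(\lambda)$ is a point at which $I-T(\lambda)$ is not invertible.

\begin{Lem}[\cite{GS}]\label{lem:GS}
Let $T,T'$ be analytic families of bounded operators near a closed disc, with $T(\lambda)$ compact. Suppose that $\|(I-T)^{-1}\|\leq N$ on the boundary circle and that $\|T'-T\|<\min\{1,1/N\}$ on the disc. Then $T$ and $T'$ have the same number of characteristic values in the disc, counted with multiplicity.
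\end{Lem}

\section{Collapse of the Global Attractor}\label{sec:collapse}

Fix $K\geq1$ and put $\ell=1+\log K$. Let $P$ be a smooth Fourier cutoff with values in $[0,1]$, equal to $1$ for $|k|\leq K$ and to $0$ for $|k|\geq2K$. It is bounded on $L^\infty$ uniformly in $K$. Split a steady state as $\psi_*=\psi_b+\psi_h$, where $\psi_b=P\psi_*$, and split $u_*$ and $\om_*$ accordingly. The heart of the proof is the following criterion.

\begin{Prop}\label{prop:criterion}
There is an absolute constant $\delta>0$ with the following property. Suppose that a steady state $u_*\in H^1$ satisfies, for some $K\geq1$,
\begin{equation}\label{cond:crit}
 \|u_b\|_{L^\infty}\leq\delta\,\frac{\beta}{K^2},\qquad
 \ell^{1/2}\Big(\|\partial_x\psi_b\|+\frac{\|\om_h\|}{K}\Big)\leq\delta .
\end{equation}
Then every solution obeys $\|\theta(t)\|\lesssim Ke^{-c(t-t_0)}\|\theta(t_0)\|$ for $t\geq t_0$, and $\Acal^\veps=\{u_*\}$.
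\end{Prop}

\subsection{Construction of the Lyapunov functional}
Assume \eqref{cond:crit} with $\delta$ small, and let $m=\|\partial_x\psi_b\|$. Define
\[
 Q=\beta y+\om_b,\qquad S=\frac{\beta}{K^2}\,y+\psi_b,\qquad
 \kappa=\frac{S_y}{Q_y},\qquad \Gamma=S_x-\kappa Q_x .
\]
Thus $Q$ is the large-scale potential vorticity, and $S$ is the large-scale stream function in a frame moving westward with speed $\beta/K^2$. By Bernstein's inequality, $\|\nabla^j\psi_b\|_{L^\infty}\lesssim\delta\beta K^{j-3}$ for $1\leq j\leq4$, and $\|\nabla^j\partial_x\psi_b\|\lesssim K^jm$ for $0\leq j\leq3$. Consequently
\begin{gather}
 |\nabla Q-\beta e_2|\lesssim\delta\beta,\qquad |K^2\kappa-1|\lesssim\delta,\qquad |\nabla\kappa|\lesssim\delta/K,\label{est:coef1}\\
 \|Q_x\|\lesssim K^2m,\qquad \|\kappa_x\|\lesssim Km/\beta,\qquad \|\Gamma\|\lesssim m.\label{est:coef2}
\end{gather}
In particular, $Q(x,\cdot)$ is an increasing bijection of $\RR$. For $s\in\RR$, define $Y=Y(x,y,s)$ by $Q(x,Y)=Q(x,y)+s$, and set
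\[
 \zeta(x,y,s)=S(x,Y)-S(x,y),\qquad \Phi(x,y,s)=\int_0^s\zeta(x,y,\sigma)\,d\sigma .
\]
Both functions are smooth, and periodic in $(x,y)$. The symbols $\nabla\zeta$ and $\nabla\Phi$ denote gradients at fixed $s$.

\begin{Lem}\label{lem:Phi}
There are functions $g_1,g_2$ on $\Omega$, with $\|g_1\|\lesssim Km/\beta$ and $\|g_2\|\lesssim m$, such that for all $s\in\RR$:
\begin{enumerate}
\item[(a)] $\frac12K^{-2}\leq\partial_s\zeta\leq2K^{-2}$, and hence $\frac14K^{-2}s^2\leq\Phi\leq K^{-2}s^2$;
\item[(b)] $|\nabla\zeta|\lesssim\delta|s|/K$ and $|\partial_x\zeta|\lesssim|s|\,g_1$;
\item[(c)] $\nabla\Phi-\zeta\nabla Q=-s\nabla S+\Theta e_1$, where $|\Theta|\lesssim|s|\,g_2$.
\end{enumerate}
\end{Lem}

\begin{proof}
Differentiating the definition of $Y$ gives
\begin{equation}\label{eq:Y}
 \partial_sY=\frac1{Q_y(x,Y)},\qquad \partial_yY=\frac{Q_y(x,y)}{Q_y(x,Y)},\qquad
 \partial_xY=\frac{Q_x(x,y)-Q_x(x,Y)}{Q_y(x,Y)} .
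\end{equation}
Thus $\partial_s\zeta=\kappa(x,Y)$, and (a) follows from \eqref{est:coef1}.

Let $M$ be the Hardy--Littlewood maximal operator in the variable $y$, which is bounded on $L^2(\Omega)$. Change variables from $\sigma$ to $Y$, and use $Q_y\lesssim\beta$ and $|Y(x,y,s)-y|\lesssim|s|/\beta$. For any periodic $g$, this yields
\begin{equation}\label{est:max}
 \Big|\int_0^s g\big(x,Y(x,y,\sigma)\big)\,d\sigma\Big|\lesssim|s|\,Mg(x,y).
\end{equation}
No smallness of $s$ is required here.

Now differentiate $\zeta=\int_0^s\kappa(x,Y)\,d\sigma$ in $x$ and $y$. Since $|\nabla Y|\lesssim1$, the first bound in (b) follows from \eqref{est:coef1}. The second follows from \eqref{eq:Y} and \eqref{est:max}, with $g_1=M\kappa_x+(K\beta)^{-1}MQ_x$. The bound on $\|g_1\|$ comes from \eqref{est:coef2}.

Finally, differentiating $\zeta=S(x,Y)-S(x,y)$ and using \eqref{eq:Y}, we find
\[
 \nabla\zeta-\kappa(x,Y)\nabla Q(x,y)=-\nabla S(x,y)+\Gamma(x,Y)\,e_1 .
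\]
Integration in $s$ gives (c) with $\Theta=\int_0^s\Gamma(x,Y)\,d\sigma$. By \eqref{est:max}, we may take $g_2=M\Gamma$.
\end{proof}

\subsection{Treating the production terms}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Let $\theta(t_0)\in L^2$. We have
\[
 \Big|\int\om_*\,w\cdot\nabla\theta\Big|\lesssim\|\om_*\|\|\theta\|^{1/2}\|\nabla\theta\|^{3/2}.
\]
The usual Galerkin argument for \eqref{eq:pert} therefore gives $\theta\in L^\infty_tL^2\cap L^2_tH^1$ and $\partial_t\theta\in L^2_tH^{-1}$ on bounded intervals. This justifies the computations below. Define
\[
 \mathcal H=\frac12\|w\|^2+\int\Phi(x,y,\theta),\qquad \Dcal=\|\theta\|^2+K^{-2}\|\nabla\theta\|^2 .
\]
From now on $\zeta$, $\Theta$, $\nabla\zeta$ and $\nabla\Phi$ are evaluated at $s=\theta$.

Testing \eqref{eq:pert} with $-\ph$ gives
\begin{equation}\label{eq:energy}
 \frac12\frac d{dt}\|w\|^2+\|\theta\|^2=\int\theta\,w\cdot\nabla\psi_* .
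\end{equation}
Since $u$ is divergence-free, $-\int\zeta\,u\cdot\nabla\theta=\int u\cdot\nabla\Phi$. Testing \eqref{eq:pert} with $\zeta$ therefore gives
\[
 \frac d{dt}\int\Phi=\int\zeta\Delta\theta-\int\zeta\,w\cdot\nabla\om_h+\int u_*\cdot\nabla\Phi+\int w\cdot(\nabla\Phi-\zeta\nabla Q).
\]
By Lemma~\ref{lem:Phi}(c) and the identity $\int\theta\ph_x=0$, the last integral equals $-\int\theta\,w\cdot\nabla\psi_b+\int w^1\Theta$. Upon adding \eqref{eq:energy}, the large term involving $\nabla\psi_b$ cancels:
\begin{equation}\label{eq:H}
\begin{split}
 \frac{d\mathcal H}{dt}+\|\theta\|^2
 &=\int\zeta\Delta\theta+\int\theta\,w\cdot\nabla\psi_h-\int\zeta\,w\cdot\nabla\om_h+\int u_*\cdot\nabla\Phi+\int w^1\Theta\\
 &=:I_1+I_2+I_3+I_4+I_5 .
\end{split}
\end{equation}
We estimate these terms with
\begin{equation}\label{est:basic}
 \|w\|_{L^\infty}\lesssim\ell^{1/2}\Dcal^{1/2},\qquad \|\theta\|_{L^4}^2\lesssim\|\theta\|\|\nabla\theta\|\leq K\Dcal,\qquad \|u_h\|\leq\|\om_h\|/K .
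\end{equation}
The first inequality is Cauchy--Schwarz in Fourier space, since $\sum_{k\neq0}|k|^{-2}(1+|k|^2/K^2)^{-1}\lesssim\ell$.

The full gradient of $\zeta(x,y,\theta)$ is $\partial_s\zeta\,\nabla\theta+\nabla\zeta$. By Lemma~\ref{lem:Phi}(a),(b), its $L^2$ norm is at most $CK^{-1}\Dcal^{1/2}$, and
\[
 I_1\leq-\tfrac12K^{-2}\|\nabla\theta\|^2+C\delta\Dcal .
\]
Integrating by parts in $I_3$ and using \eqref{cond:crit} and \eqref{est:basic}, we obtain
\[
 |I_2|+|I_3|\lesssim\|w\|_{L^\infty}K^{-1}\|\om_h\|\Dcal^{1/2}\lesssim\delta\Dcal .
\]
For $I_4$, write $u_*=u_h+\partial_x\psi_b\,e_2+u_b^1e_1$. Lemma~\ref{lem:Phi}(b) gives $|\nabla\Phi|\lesssim\delta\theta^2/K$ and $|\partial_x\Phi|\lesssim\theta^2g_1$. Hence
\[
 |I_4|\lesssim\Big(\frac\delta K\big(\|u_h\|+m\big)+\|u_b\|_{L^\infty}\frac{Km}\beta\Big)\|\theta\|_{L^4}^2\lesssim\delta\Dcal .
\]
Lastly, $|I_5|\lesssim\|w\|_{L^\infty}\|\theta\|\|g_2\|\lesssim\ell^{1/2}m\Dcal\leq\delta\Dcal$.

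For small $\delta$, we conclude that $\mathcal H'+\frac14\Dcal\leq0$. By Lemma~\ref{lem:Phi}(a), $K^{-2}\|\theta\|^2\lesssim\mathcal H\lesssim\|\theta\|^2\leq\Dcal$, which proves the decay estimate. The energy inequality gives $\int_0^1\|\om\|^2dt\lesssim\|u(0)\|^2+\|F\|_{-1}^2$. So we can choose $t_0\in[0,1]$ with $\|\theta(t_0)\|$ bounded uniformly over any bounded set of initial data. Thus $\{u_*\}$ attracts bounded sets, and it is the global attractor.
\end{proof}

\subsection{Culmination of the estimates}
It remains to find a steady state satisfying \eqref{cond:crit}. Below, $\delta_1>0$ is an absolute constant, small compared with $\delta$.

\begin{proof}[Proof of Theorem~\ref{thm:collapse}(i)]
Take $K=C_1\Gr^{1/2}\Lambda^{1/4}$ with $C_1$ large, and put $V=\beta/K^2$. If the constant in the theorem is large, then
\begin{equation}\label{cond:K}
 \ell^{1/2}\Gr\leq\delta_1K^2,\qquad K\leq V,\qquad \mathscr U\leq\delta_1V .
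\end{equation}
For $0\leq\sigma\leq1$, consider the problem
\begin{equation}\label{eq:homotopy}
 u=\sigma(-\Delta+\beta L)^{-1}\big(F-\Pi\Div(u\otimes u)\big).
\end{equation}
The right-hand side is a compact map on the divergence-free fields in $H^{3/2}$. Any solution belongs to $H^2$ and satisfies
\begin{equation}\label{eq:v}
 \beta v=\Delta\om+\sigma f-\sigma\,u\cdot\nabla\om,\qquad v:=\psi_x .
\end{equation}
Testing with $\om$ gives $\|\nabla\om\|\leq\Gr$. We claim that
\begin{equation}\label{est:boot}
 \|u\|_{L^\infty}\leq V\quad\Longrightarrow\quad \|v\|\leq6\Gr/K^2\ \text{ and }\ \|u\|_{L^\infty}\lesssim\delta_1V .
\end{equation}

Indeed, \eqref{eq:v} gives $\|Pv\|\leq(4K+V)\Gr/\beta\leq5\Gr/K^2$, while $\|(I-P)v\|\leq\|\nabla\om\|/K^2$. This proves the bound on $v$. Next, the Cauchy--Schwarz inequality yields
\[
 \|\widetilde u\|_{L^\infty}\lesssim\sum_{k_1\neq0}|k||\hat\psi_k|\lesssim\Sigma^{1/2}\big(K^2\|v\|+\|\nabla\om\|\big),\qquad
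 \Sigma=\sum_{k_1\neq0}\frac{|k|^2}{K^4k_1^2+|k|^6}.
\]
The modes with $|k|>K$ contribute $O(K^{-2})$ to $\Sigma$. A dyadic shell $|k|\sim\mu\leq K$ contributes at most a constant times
\[
 \mu\sum_{k_1\geq1}\frac{\mu^2}{K^4k_1^2+\mu^6}\lesssim K^{-2}.
\]
Hence $\Sigma\lesssim\ell K^{-2}$, and $\|\widetilde u\|_{L^\infty}\lesssim\ell^{1/2}\Gr/K\leq\delta_1K$. The zonal flow $U=\overline{u^1}$ solves $-U''+\sigma\partial_y\overline{\widetilde u^1v}=\sigma\overline F^1$. Therefore
\[
 \|U-\sigma U_0\|_{L^\infty}\lesssim\|\widetilde u^1v\|_{L^1}\lesssim\|\widetilde u\|_{L^\infty}\|v\|\lesssim\delta_1K .
\]
Together with \eqref{cond:K}, this proves \eqref{est:boot}.

Consider the set of fields with $\|u\|_{L^\infty}<V$ and $\|u\|_{H^{3/2}}<C_2\Gr$. It is bounded and open, and it contains $0$. If $C_2$ is large and $\delta_1$ is small, no solution of \eqref{eq:homotopy} lies on its boundary. By the Leray--Schauder theorem, the set contains a solution $u_*$ with $\sigma=1$. For this steady state, \eqref{est:boot} and \eqref{cond:K} give
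\[
 \|u_b\|_{L^\infty}\lesssim\delta_1V,\qquad \ell^{1/2}\big(\|\partial_x\psi_b\|+K^{-1}\|\om_h\|\big)\leq7\ell^{1/2}\Gr/K^2\leq7\delta_1 .
\]
Proposition~\ref{prop:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}(ii)]
Take $K=C_1\Gr\Lambda^{1/2}$ with $C_1$ large. Then $\ell^{1/2}\Gr\leq\delta_1K$, and $K^3\leq\beta$ if the constant in the theorem is large. Galerkin approximation gives a steady state with $\|\om_*\|\leq\Gr$. It satisfies
\[
 \|u_b\|_{L^\infty}\lesssim\ell^{1/2}\Gr\leq\delta_1\beta/K^2,\qquad \ell^{1/2}\|\om_h\|/K\leq\delta_1 .
\]
By Bernstein's inequality,
\[
 \|P(u_*\om_*)\|\lesssim\|u_b\|_{L^\infty}\|\om_*\|+K\|u_h\om_*\|_{L^1}\lesssim\ell^{1/2}\Gr^2 .
\]
Applying $P$ to $\beta\partial_x\psi_*=\Delta\om_*+f-\Div(u_*\om_*)$, we find
\[
 \|\partial_x\psi_b\|\lesssim\beta^{-1}\big(K^2\Gr+K\ell^{1/2}\Gr^2\big)\lesssim\Gr/K .
\]
Thus \eqref{cond:crit} holds, and Proposition~\ref{prop:criterion} applies.
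\end{proof}

\section{Lower Bounds on the Dimension of the Global Attractor}\label{sec:lower}

\subsection{Arrays of small vortices}
The building block is the following form of Vishik's unstable vortex \cite{Vis,ABC}, which also underlies \cite{KISZ}. Its proof is given in Appendix~\ref{app:A}.

\begin{Lem}\label{lem:vortex}
There are $\Psi\in C_c^\infty(\RR^2)$ with $\int\Psi=0$, a number $\lambda_0$ with $\re\lambda_0>0$, and a nonzero field $w\in L^2(\RR^2)$ such that
\[
 w=-(\lambda_0-\Delta)^{-1}\Pi\Div\big(\nabla^\perp\Psi\otimes w+w\otimes\nabla^\perp\Psi\big).
\]
\end{Lem}

\begin{proof}[Proof of \eqref{est:low0} and \eqref{est:low1}]
Let $B$ be a disc centered at $0$ that contains the support of $\Psi$. Let $n$ be even, and work on the torus of side $nR$, with $R$ large and with rotation parameter $b\leq1$. For $j\in(\ZZ/n\ZZ)^2$, put
\[
 z_j=R(j_1,j_2+\tfrac12),\qquad \Psi_j(x,y)=(-1)^{j_1+j_2}\,\Psi\big((-1)^{j_1}x,(-1)^{j_2}y\big),\qquad
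 \psi_*=\sum_j\Psi_j(\cdot-z_j).
\]
These reflections are symmetries of the non-rotating equation, so each $\Psi_j$ has the unstable eigenvalue $\lambda_0$.

\emph{The force.} The function $\psi_*$ is odd in $y$, and odd under $x\mapsto R-x$. The second property gives $\overline{\psi_*}=0$ and $\overline{\partial_x\psi_*\partial_y\psi_*}=0$. Hence the force $F'$ that sustains $\psi_*$ has zero zonal mean. Its curl is $J(\psi_*,\om_*)+b\,\partial_x\psi_*-\Delta^2\psi_*$. Because $\int\Psi=0$, the contribution of each vortex is a sum of second derivatives of smooth functions supported in $z_j+B$. Therefore $\|F'\|+\|F'\|_{-1}\lesssim n$.

\emph{The spectrum.} For $\re\lambda>0$, the eigenvalue problem at $\psi_*$ reads
\begin{equation}\label{eq:BS}
 w=-(\lambda-\Delta+bL)^{-1}\Pi\Div(u_*\otimes w+w\otimes u_*).
\end{equation}
The right-hand side involves $w$ only on the discs $z_j+B$. Restricting to these discs, we get $w=\mathcal M(\lambda)\mathcal Bw$ on $\bigoplus_jL^2(B)$. Here $\mathcal B=\bigoplus_j\mathcal B_j$, where $\mathcal B_jw=\nabla^\perp\Psi_j\otimes w+w\otimes\nabla^\perp\Psi_j$. The operator $\mathcal M$ is the restriction to the discs of the Fourier multiplier $-(\lambda-\Delta+bL)^{-1}\Pi\Div$, whose symbol $\mathfrak m_b$ satisfies
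\[
 |\mathfrak m_b(\lambda,k)|\lesssim\frac{|k|}{\re\lambda+|k|^2}.
\]
By the Birman--Schwinger principle, the characteristic values of $\mathcal M\mathcal B$ are the eigenvalues of the linearization, with the same algebraic multiplicities.

The discrete Fourier transform in $j$ decomposes $\mathcal M$ into the operators
\[
 \tau\mapsto R^{-2}\sum_{k\in\xi+(2\pi/R)\ZZ^2}\mathfrak m_b(\lambda,k)\,\hat\tau(k)\,e^{ik\cdot(x,y)}\qquad\text{on }L^2(B),
\]
indexed by the quasi-momentum $\xi$. As $R\to\infty$ and $b\to0$, these converge in norm to the corresponding compact operator $\mathcal M_\infty$ for the whole plane with $b=0$. Indeed, for large $\rho$, the frequencies $|k|>\rho$ and $|k|<1/\rho$ contribute $O(1/\rho)$ to the norm by Parseval's identity. The remaining part has a kernel given by uniformly convergent Riemann sums. The convergence is uniform in $\xi$, and locally uniform in $\lambda$.

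Thus $\mathcal M\mathcal B$ is close in norm to $\bigoplus_j\mathcal M_\infty\mathcal B_j$, uniformly in $n$. The blocks $\mathcal M_\infty\mathcal B_j$ are unitarily equivalent, and each has the characteristic value $\lambda_0$. This value is isolated, because $\|\mathcal M_\infty(\lambda)\|\to0$ as $\lambda\to+\infty$. The reflection in $y$ commutes with both operators and pairs the sites $z_j$ without fixed points. Apply Lemma~\ref{lem:GS} on a small disc around $\lambda_0$, in the subspace with the required parity. It gives at least $n^2/2$ unstable eigenvalues whenever $R\geq R_0$ and $b\leq b_0$, where $R_0,b_0$ are absolute constants.

\emph{Scaling.} Given $\beta$, let $K=C_1(n+\beta^{1/3})$, $R=2\pi K/n$ and $b=\beta/K^3$. If $C_1$ is large, then $R\geq R_0$ and $b\leq b_0$. Rescaling to $\Omega$ gives a force with $\overline F=0$ and $\dim_H\Acal^\veps\geq n^2/2$, and
\[
 \|F\|=K^2\|F'\|\lesssim n^3+n\beta^{2/3},\qquad \|F\|_{-1}=K\|F'\|_{-1}\lesssim n^2+n\beta^{1/3}.
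\]
For \eqref{est:low0}, let $n$ be the largest even integer below $c\min\{\Gr^{1/3},\Gr\beta^{-2/3}\}$. For \eqref{est:low1}, use $c\min\{\Gr^{1/2},\Gr\beta^{-1/3}\}$ instead. The hypotheses ensure that $n\geq2$.
\end{proof}

\subsection{A Rossby wave held at rest by a jet}
Let $I=(-\pi/2,\pi/2)$. Fix a smooth, even, $2\pi$-periodic function $h$ of zero mean, such that $h=1$ on $\overline I$ and $h>1$ on $(-2,2)\setminus\overline I$. For large $\beta$, put $p=\lfloor\beta^{1/5}\rfloor$ and $b=\beta/p^5$, so that $b\to1$ as $\beta\to\infty$. Let $a>0$, and let $A\in C_c^\infty(I)$ be real and odd, extended periodically. Define
\begin{equation}\label{def:wave}
 U=bp^3h(y),\qquad \chi=2aA(y)\cos px,\qquad \psi_*=-\int_0^yU(y')\,dy'+\chi .
\end{equation}
On $I$ the jet speed is $U=\beta/p^2$, which cancels the westward phase speed of the wave $\cos px$. As a result, the largest terms drop out of the force:
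\[
 f=bp^3\chi_{xyy}+J(\chi,\chi_{yy})-\Delta^2\chi+U''',\qquad\text{so that}\qquad \|F\|\lesssim p^3\leq\beta^{3/5}.
\]
The implied constants may depend on $a$ and $A$, which will be fixed once and for all.

For $\xi\in[0,\frac12]$, call a function \emph{$\xi$-periodic} if it has period $2\pi/p$ in $x$ and is multiplied by $e^{2\pi i\xi}$ under $y\mapsto y+2\pi$.

\begin{Prop}\label{prop:wave}
There are $a$, $A$ and $\beta_0$ such that, for all $\beta\geq\beta_0$ and $\xi\in(0,\frac12)$, the linearization at \eqref{def:wave} has a $\xi$-periodic eigenfunction whose eigenvalue has positive real part.
\end{Prop}

Write the perturbation as a zonal velocity $p\,z(y)$ plus a stream function $\ph$ with $\overline\ph=0$, and put $\theta=\Delta\ph$. Since $\Delta\chi=\chi_{yy}-p^2\chi$, the eigenvalue problem is the system
\begin{gather}
 (\lambda-\Delta)\theta+U\theta_x+(\beta-U'')\ph_x+\mathcal C\ph=p\,(z''\chi_x-z\Delta\chi_x),\label{eq:nonzonal}\\
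 \lambda z-z''=\partial_y\big(p^{-1}\,\overline{\chi_y\ph_x+\chi_x\ph_y}\big),\label{eq:zonal}
\end{gather}
where $\mathcal C\ph$ is the non-zonal part of $J(\chi,\theta+p^2\ph)+J(\ph,\chi_{yy})$. The next lemma, proved in Appendix~\ref{app:B}, identifies the Reynolds stress in \eqref{eq:zonal} for large $p$. Let $D$ be the operator $-\partial_y^2$ on $I$ with Dirichlet conditions. For $A\in H^1_0(I)$, define
\[
 \Rcal_Az=2a^2(A'Z-AZ'),\qquad Z=(1+D^2)^{-1}(Az).
\]
This is a compact operator from $H^1(I)$ to $L^2(I)$, and it depends norm-continuously on $A\in H_0^1(I)$.

\begin{Lem}\label{lem:stress}
Fix $a$ and $A\in C_c^\infty(I)$, and let $\lambda$ range over a bounded subset of $\{\re\lambda>0\}$. For large $\beta$, equation \eqref{eq:nonzonal} has a unique $\xi$-periodic solution $\ph$ for each $z\in H^1(I)$. The operator
\[
 \Rcal_\beta(\lambda,\xi):H^1(I)\to L^2(I),\qquad z\mapsto p^{-1}\,\overline{\chi_y\ph_x+\chi_x\ph_y},
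\]
is analytic in $\lambda$. As $\beta\to\infty$, it converges to $\Rcal_A$ in norm, uniformly in $\lambda$ and in $\xi\in[0,\frac12]$.
\end{Lem}

\begin{proof}[Proof of Proposition~\ref{prop:wave}]
Given $g\in L^2(I)$, extend it by zero to $[-\pi,\pi]$, and let $E_\xi(\lambda)g\in H^1(I)$ be the restriction to $I$ of the $\xi$-periodic solution of $\lambda z-z''=g'$. The operator $E_\xi(\lambda)$ is analytic in $\re\lambda>0$ and norm-continuous in $\xi$. For $\xi\in(0,\frac12)$, every characteristic value of $E_\xi\Rcal_\beta$ gives a nonzero solution of \eqref{eq:nonzonal}--\eqref{eq:zonal}, and hence an eigenfunction.

Consider first the envelope $A_0=\sin2y$ on $I$, extended by zero. The stress $\Rcal_{A_0}z$ vanishes at the endpoints of $I$, and $A_0''=-4A_0$ in $I$. So the limiting form of \eqref{eq:zonal} is the self-adjoint eigenvalue problem
\begin{equation}\label{eq:limit}
 \lambda z=z''+2a^2A_0(D-4)(1+D^2)^{-1}(A_0z).
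\end{equation}
Fix a nonzero even $z_0\in C_c^\infty(I)$. Then $A_0z_0$ is odd and is not a multiple of $\sin2y$. The odd eigenfunctions of $D$ are $\sin2jy$, with eigenvalues $4j^2$. Therefore
\[
 \big((D-4)(1+D^2)^{-1}A_0z_0,\,A_0z_0\big)_{L^2(I)}>0 .
\]
Fix $a$ so large that the quadratic form of the right-hand side of \eqref{eq:limit} is positive at $z_0$. Since $z_0$ is supported in $I$, it serves as a test function for every $\xi$. Hence, for each $\xi\in[0,\frac12]$, problem \eqref{eq:limit} has a positive eigenvalue. It is an isolated characteristic value of $E_\xi\Rcal_{A_0}$.

We now use Lemma~\ref{lem:GS} and the compactness of $[0,\frac12]$. They give finitely many closed discs in $\{\re\lambda>0\}$ and a number $\delta_2>0$, independent of $\xi$, with the following property. Any analytic family within $\delta_2$ of $E_\xi\Rcal_{A_0}$ on these discs has a characteristic value in one of them. Choose an odd $A\in C_c^\infty(I)$ close enough to $A_0$ in $H_0^1(I)$, and then choose $\beta_0$ by Lemma~\ref{lem:stress}. For $\beta\geq\beta_0$, the family $E_\xi\Rcal_\beta$ is within $\delta_2$ of $E_\xi\Rcal_{A_0}$, and the proposition follows.
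\end{proof}

\begin{proof}[Proof of \eqref{est:low2}]
Let $n=\lfloor c_1\Gr^{5/6}\beta^{-1/2}\rfloor$ with $c_1$ small. The hypothesis $\beta\leq\Gr^{5/3}/C$ gives $n\geq3$. The hypothesis $\beta\geq\Gr$ gives
\[
 \beta':=\beta/n^3\geq c_1^{-3}(\beta/\Gr)^{5/2}\geq\beta_0 .
\]
Let $\psi_*$ be the flow \eqref{def:wave} for the parameter $\beta'$. Then $\psi_*(nx,ny)$ is odd in $y$, and it is a steady state on $\Omega$ for the parameter $\beta$. Its force satisfies
\[
 \|F\|\lesssim n^3(\beta')^{3/5}=n^{6/5}\beta^{3/5}\leq c_1^{6/5}\Gr ,
\]
so $\|F\|\leq\Gr$ if $c_1$ is small.

For each $\xi=j/n\in(0,\frac12)$, let $\phi_j$ be the stream function of the eigenfunction in Proposition~\ref{prop:wave}. Then
\[
 \phi_j(nx,ny)-\phi_j(nx,-ny)
\]
is an unstable eigenfunction on $\Omega$, and it is odd in $y$. The quasi-momenta $\pm j/n$ are distinct modulo $1$, so these functions are nonzero and linearly independent. There are at least $n/4$ of them. This proves \eqref{est:low2} and completes the proof of Theorem~\ref{thm:lower}.
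\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:vortex}}\label{app:A}

We use Vishik's theorem \cite{Vis} in the compactly supported form of \cite[Proposition 2.2]{ABC}. It provides an integer $m_0\geq2$ and a radial $\Psi_0\in C_c^\infty(\RR^2)$ such that the linearized Euler operator
\[
 \theta\mapsto-J(\Psi_0,\theta)-J(\Delta^{-1}\theta,\Delta\Psi_0)
\]
has an eigenvalue with positive real part on the $m_0$-fold symmetric functions in $L^2(\RR^2)$. On this space the second term is a compact operator.

For $\re\lambda>0$, the resolvents $(\lambda-\nu\Delta+J(\Psi_0,\cdot))^{-1}$ are bounded by $1/\re\lambda$ and converge strongly as $\nu\to0$. Their products with the compact term therefore converge in norm, locally uniformly in $\lambda$. By Lemma~\ref{lem:GS}, the unstable eigenvalue survives the addition of $\nu\Delta$ for some small $\nu>0$.

Thus $\Psi_1=\Psi_0/\nu$ is unstable at viscosity $1$. If $\theta$ is the eigenfunction and $\lambda$ the eigenvalue, then $(\lambda-\Delta)\theta$ is the divergence of a compactly supported $L^2$ field. Its velocity therefore lies in $L^2(\RR^2)$ and solves the equation in the lemma, with $\Psi_1$ in place of $\Psi$.

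The right-hand side of that equation is a compact operator on $L^2(\RR^2)$, and it depends norm-continuously on $\nabla\Psi\in L^\infty$. Choose $\Psi_2\in C_c^\infty$ with $\int\Psi_2=-\int\Psi_1$, and set $\Psi=\Psi_1+\rho^{-2}\Psi_2(\cdot/\rho)$. Then $\int\Psi=0$ and $\|\nabla(\Psi-\Psi_1)\|_{L^\infty}=O(\rho^{-3})$. For large $\rho$, Lemma~\ref{lem:GS} completes the proof. \qed

\section{Proof of Lemma~\ref{lem:stress}}\label{app:B}

Constants in this appendix may depend on $a$, $A$, $h$ and the bound for $|\lambda|$, but not on $p$ or $\xi$. All functions of $(x,y)$ are $\xi$-periodic and have zero zonal mean. Their frequencies satisfy $|k_1|\geq p$, so
\[
 p^3\|\ph\|+p^2\|\nabla\ph\|+p\|\theta\|\lesssim\|\nabla\theta\| .
\]

\emph{Step 1: Solvability.} Consider \eqref{eq:nonzonal} with an arbitrary right-hand side $g\in H^{-1}$. Put
\[
 N=\|\nabla\theta\|+\|g\|_{-1},\qquad r=\theta+p^2\ph,\qquad X=U\theta_x+(\beta-U'')\ph_x .
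\]
Note that $\|r\|\leq\|\theta\|$ and $\|\nabla r\|\leq\|\nabla\theta\|$. Let $\eta\in C_c^\infty(I)$ equal $1$ on the support of $A$. Writing both Jacobians in divergence form, we get
\begin{equation}\label{est:C}
 \|\mathcal C\ph\|_{-1}\lesssim p\|\eta r\|+\|\nabla\ph\| .
\end{equation}
In particular $\|\mathcal C\ph\|_{-1}\lesssim N$, and the equation then gives $\|X\|_{-1}\lesssim N$.

On $I$ we have $X=bp^3r_x$, so $\|\eta r\|_{-1}\lesssim p^{-4}N$. Interpolation with $\|\nabla(\eta r)\|\lesssim N$ gives $\|\eta r\|\lesssim p^{-2}N$. Thus \eqref{est:C} improves to
\begin{equation}\label{est:C2}
 \|\mathcal C\ph\|_{-1}\lesssim p^{-1}N .
\end{equation}
Now pair the equation with $\theta$ and take real parts. The terms $U\theta_x$ and $\beta\ph_x$ drop out, and
\[
 |\re(U''\ph_x,\theta)|=|\re(U'''\ph_x,\ph_y)|\lesssim p^3\|\nabla\ph\|^2\lesssim p^{-1}\|\nabla\theta\|^2 .
\]
With \eqref{est:C2}, this gives $\|\nabla\theta\|\lesssim\|g\|_{-1}$ for large $p$. As a map of $\theta$ from $H^1$ to $H^{-1}$, the left-hand side of \eqref{eq:nonzonal} is a compact perturbation of $-\Delta$. It is therefore invertible, with inverse analytic in $\lambda$.

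For the actual right-hand side of \eqref{eq:nonzonal}, we have $\|g\|_{-1}\lesssim p^3\|z\|_{H^1(I)}$. So if $\|z\|_{H^1(I)}\leq1$, then
\begin{equation}\label{est:sizes}
 \|\ph\|\lesssim1,\qquad \|X\|_{-1}\lesssim p^3,\qquad \|\mathcal C\ph\|_{-1}\lesssim p^2 .
\end{equation}

\emph{Step 2: Compactness.} Take sequences $\beta\to\infty$, $\lambda$ and $\xi$, together with a sequence of functions $z$ in the unit ball of $H^1(I)$ converging weakly to $z_\infty$. Since $\Rcal_A$ is compact, it suffices to show that $\Rcal_\beta z\to\Rcal_Az_\infty$ in $L^2(I)$ along a subsequence.

Let $\ph_\pm(y)$ be the coefficients of $e^{\pm ipx}$ in $\ph$. Then
\begin{equation}\label{eq:flux}
 \Rcal_\beta z=ia\big[A'(\ph_+-\ph_-)-A(\ph_+-\ph_-)'\big].
\end{equation}
The corresponding coefficients of $X$ are
\[
 X_\pm=\pm ibp^4\big[h\ph_\pm''-p^2(h-1)\ph_\pm-h''\ph_\pm\big].
\]
By \eqref{est:sizes}, they have the form $X_\pm=(p^2-\partial_y^2)\varsigma$ with $p\|\varsigma\|+\|\varsigma'\|\lesssim p^3$. Hence
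\begin{equation}\label{eq:ode}
 h\ph_\pm''-p^2(h-1)\ph_\pm=\rho_0+p^{-1}\rho_1',\qquad \|\rho_0\|+\|\rho_1\|\lesssim1 .
\end{equation}
Let $\eta_1\in C_c^\infty(-2,2)$ equal $1$ near $\overline I$. Pairing \eqref{eq:ode} with $\eta_1^2\ph_\pm/h$ gives
\[
 \|\eta_1\ph_\pm'\|^2+p^2\int\eta_1^2\Big(1-\frac1h\Big)|\ph_\pm|^2\lesssim1 .
\]
Along a subsequence, $\ph_\pm$ therefore converges weakly in $H^1$ near $\overline I$ to a limit $\phi_\pm$. This limit vanishes where $h>1$, so $\phi_\pm\in H_0^1(I)$. On $I$, equation \eqref{eq:ode} shows that $\ph_\pm'-p^{-1}\rho_1$ is bounded in $H^1(I)$. The convergence is thus strong in $H^1(I)$.

\emph{Step 3: The limit.} On $I$, the $e^{\pm ipx}$ component of \eqref{eq:nonzonal}, divided by $p^4$, is
\[
 \pm ib\ph_\pm''-\Big(1-\frac{\partial_y^2}{p^2}\Big)^2\ph_\pm-\frac\lambda{p^2}\Big(1-\frac{\partial_y^2}{p^2}\Big)\ph_\pm+\frac{(\mathcal C\ph)_\pm}{p^4}
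 =\pm ia\Big(Az+\frac{Az''-A''z}{p^2}\Big).
\]
By \eqref{est:sizes}, the term containing $\mathcal C$ is $O(p^{-1})$ when tested against a fixed smooth function of $y$. Passing to the limit in distributions, we obtain $\pm i\phi_\pm''-\phi_\pm=\pm iaAz_\infty$. Since $\phi_\pm\in H_0^1(I)$, it follows that
\[
 \phi_\pm=\mp ia(1\pm iD)^{-1}(Az_\infty),\qquad \phi_+-\phi_-=-2ia(1+D^2)^{-1}(Az_\infty).
\]
Substituting into \eqref{eq:flux} gives $\Rcal_\beta z\to\Rcal_Az_\infty$ in $L^2(I)$. \qed

\end{document}
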